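\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumptions}
\DeclareMathOperator{\sgn}{sgn}

\title{A short convergence proof for the drift-implicit Euler scheme\\ for sandwiched processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Nunno, Mishura and Yurchenko-Tytarenko proved that the drift-implicit Euler scheme for a sandwiched process with $\lambda$-H\"older noise converges at rate $\lambda$, both pathwise and in $L^r(\Omega;L^\infty([0,T]))$. We give a short self-contained proof that covers the one-sided and two-sided cases at once. The error is controlled by a sign argument, with no estimate of the size or the regularity of the solution. The order of the moment required of the H\"older constant of the noise is at least halved. For time-homogeneous drifts, such as those of the generalized Cox--Ingersoll--Ross and Tsallis--Stariolo--Borland models, the moment of order $r$ suffices.
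\end{abstract}

\noindent\textbf{Keywords:} sandwiched process, backward Euler scheme, singular drift, H\"older noise\\
\textbf{MSC 2020:} 60H10; 60H35; 65C30

\section*{Introduction}

This note concerns the numerical solution of the stochastic differential equation (SDE)
\begin{equation}\label{eq: SDE}
    Y(t) = Y(0) + \int_0^t b(s,Y(s))ds + Z(t), \quad t\in[0,T],
\end{equation}
whose noise $Z$ has H\"older paths of order $\lambda\in(0,1)$ and whose drift is singular in one of two ways:
\begin{itemize}
    \item[\textbf{(A)}] $b$ repels the solution from a lower barrier $\varphi$ (\textit{one-sided sandwich});
    \item[\textbf{(B)}] $b$ repels it from a lower barrier $\varphi$ and from an upper barrier $\psi$ (\textit{two-sided sandwich}).
\end{itemize}
At a small distance $x$ from a barrier, the repulsion is at least of order $x^{-\gamma}$, where $\gamma>\frac1\lambda-1$. The generalized Cox--Ingersoll--Ross (CIR) model is of the first type, and the generalized Tsallis--Stariolo--Borland (TSB) model is of the second. The theory of such equations was developed in \cite{DNMYT-SDE}.

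The \textit{drift-implicit} Euler scheme evaluates $b$ at the end of each time step and therefore respects the barriers. It was applied to the classical CIR process in \cite{Alfonsi} and to singular time-homogeneous equations with H\"older noise in \cite{Marie}. Di Nunno, Mishura and Yurchenko-Tytarenko \cite[Theorems 2.9 and 3.8]{DNMYT} proved that, in both settings above, its uniform error on a partition of mesh $\Delta$ is $O(\Delta^\lambda)$. This holds almost surely, and also in $L^r(\Omega)$ if the H\"older constant of $Z$ has enough moments. Our aim is a simpler proof of this result.

The proofs in \cite{DNMYT} and \cite[Theorem 2.10]{Marie} insert the exact solution into the scheme and add up the truncation errors. In \cite{DNMYT}, this takes lower and upper bounds on $Y$ from \cite{DNMYT-SDE}, a bound on the drift along $Y$, a H\"older estimate for $Y$, an error recursion on the grid, and a passage to the remaining times. The settings \textbf{(A)} and \textbf{(B)} are treated separately.

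We use the order of the real line instead. To see the idea, let $b$ be decreasing in $y$ and independent of $t$, and let $\eta$ bound both $\Delta|b(Y(0))|$ and the oscillation of $Z$ over one step. If the drift part of a step exceeds $\eta$ in size, then the scheme has moved in the direction of the drift, so this drift part is no larger than the previous one. Hence all steps are $O(\eta)$. Likewise, once the error exceeds the size of a step, the difference of the drifts pushes it back. Hence the error is $O(\eta)$ too, however singular $b$ may be. This is Lemma \ref{lemma: sign}. Dependence of $b$ on time only enlarges $\eta$, and this is the one place where the distance to the barriers enters the error bound.

Several ingredients come from earlier work. The bound on that distance (Lemma \ref{lemma: barrier}) and its proof by a last exit time are due to \cite{DNMYT-SDE} and \cite[Lemma 2.4]{DNMYT}; we include a shortened proof that serves the solution and the scheme together. A sign argument for two exact solutions with different noises appears in \cite[Proposition 2.3]{Marie}. Bounding the error through the increments of the scheme is the viewpoint of a posteriori error analysis \cite{NSV}, which was adapted to SDEs in \cite{EKKL}. In the absence of noise, our bound on the increments comes down to a standard resolvent estimate \cite{CL}. To our knowledge, Lemma \ref{lemma: sign} and the resulting moment conditions are new.

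Section \ref{sec: assumptions} lists the hypotheses. Section \ref{sec: scheme} contains the entire proof, which uses none of the cited results. Section \ref{sec: examples} specializes the error bound to concrete models.

\section{Preliminaries and assumptions}\label{sec: assumptions}

Let $T>0$ and $\lambda\in(0,1)$. We require that, almost surely,
\begin{itemize}
    \item[\textbf{(Z)}] $Z(0)=0$ and $|Z(t)-Z(s)|\le\Lambda|t-s|^\lambda$ for all $s,t\in[0,T]$, where $\Lambda$ is a positive random variable.
\end{itemize}
The barriers $\varphi<\psi$ are $\lambda$-H\"older functions on $[0,T]$, except that in the one-sided case we put $\psi\equiv+\infty$. Let $K\ge1$ be a H\"older constant for each finite barrier, and set
\[
    \mathcal D_\varepsilon := \{(t,y)\in[0,T]\times\mathbb R~|~\varphi(t)+\varepsilon<y<\psi(t)-\varepsilon\}, \quad \varepsilon\ge0.
\]

\begin{assumption}
The drift $b\colon\mathcal D_0\to\mathbb R$ is continuous, and there are constants $c_1,c_2,c_3,y_*>0$, $p>1$ and $\gamma>\frac1\lambda-1$ such that:
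\begin{itemize}
    \item[\textbf{(H1)}] $Y(0)$ is a deterministic point of $(\varphi(0),\psi(0))$;
    \item[\textbf{(H2)}] for all $\varepsilon\in(0,1)$ and $(t,x),(s,y)\in\mathcal D_\varepsilon$,
    \[
        |b(t,x)-b(s,y)|\le c_1\varepsilon^{-p}\left(|x-y|+|t-s|^\lambda\right);
    \]
    \item[\textbf{(H3)}] for all $(t,y)\in\mathcal D_0$,
    \[
        b(t,y)\ge\frac{c_2}{(y-\varphi(t))^\gamma}\ \text{ if } y-\varphi(t)\le y_*,
        \qquad
        b(t,y)\le-\frac{c_2}{(\psi(t)-y)^\gamma}\ \text{ if } \psi(t)-y\le y_*;
    \]
    \item[\textbf{(H4)}] $b$ has a continuous derivative in $y$, and $\frac{\partial b}{\partial y}<c_3$ on $\mathcal D_0$.
\end{itemize}
\end{assumption}

These are the conditions (A1)--(A4) of \cite{DNMYT} when $\psi\equiv+\infty$, and the conditions (B1)--(B4) otherwise. They are in force throughout, together with \textbf{(Z)}.

\begin{notation}
We write
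\[
    q:=\gamma\lambda+\lambda-1>0, \qquad m:=\max\{1,p/q\}.
\]
All arguments concern a fixed path satisfying \textbf{(Z)}. The letter $C$ stands for constants that depend only on $T$, $\lambda$, the barriers and the data in \textbf{(H1)}--\textbf{(H4)}.
\end{notation}

\section{The approximation scheme for one-sided and two-sided sandwiches}\label{sec: scheme}

Let $\Delta:=T/N$ and $t_k:=k\Delta$, where the integer $N$ is such that
\begin{equation}\label{eq: mesh}
    c_3\Delta<1.
\end{equation}
The drift-implicit Euler scheme is given by $y_0:=Y(0)$ and
\begin{equation}\label{eq: scheme}
    y_k=y_{k-1}+b(t_k,y_k)\Delta+Z(t_k)-Z(t_{k-1}), \quad k=1,\dots,N.
\end{equation}
We put $\widehat Y(t):=y_k$ for $t\in[t_k,t_{k+1})$ and $\widehat Y(T):=y_N$. Since $(1-c_3T/N)^{-N}\to e^{c_3T}$, the constant
\[
    \Gamma:=\sup_{N>c_3T}(1-c_3T/N)^{-N}
\]
satisfies $e^{c_3T}\le\Gamma<\infty$.

\begin{remark}
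Equation \eqref{eq: scheme} determines exactly one $y_k\in(\varphi(t_k),\psi(t_k))$. On this interval, the map $y\mapsto y-b(t_k,y)\Delta$ has derivative at least $1-c_3\Delta>0$. It tends to $-\infty$ at the left end by \textbf{(H3)}. It tends to $+\infty$ at the right end, by \textbf{(H3)} if $\psi$ is finite and by the bound on the derivative otherwise.
\end{remark}

The function $V=Y-Z$ has to solve $V'=b(t,V+Z(t))$, whose right-hand side is continuous and locally Lipschitz in $V$. By the Picard--Lindel\"of theorem, \eqref{eq: SDE} has a unique maximal solution with graph in $\mathcal D_0$. The first of our two lemmas keeps this solution and the scheme away from the barriers. Fix $L>0$ so small that
\[
    2L\le\min\{1,\ y_*,\ Y(0)-\varphi(0),\ \psi(0)-Y(0)\}, \qquad L^q\le(2^{-\gamma}c_2)^\lambda,
\]
and put
\begin{equation}\label{eq: delta}
    \delta:=L(K+\Lambda)^{-1/q}\le L.
\end{equation}

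\begin{lemma}\label{lemma: barrier}
The solution $Y$ exists on $[0,T]$, and all points $(t,Y(t))$ and $(t_k,y_k)$ lie in $\mathcal D_\delta$.
\end{lemma}

\begin{proof}
Let $X$ be either $Y-\varphi$ on the interval of existence or $\widehat Y-\varphi$ on the grid. Then $X(0)\ge2\delta$. Suppose that $X(t)<2\delta$, and let $s$ be the last time (respectively, grid point) before $t$ with $X(s)\ge2\delta$. In both \eqref{eq: SDE} and \eqref{eq: scheme}, the increment from $s$ to $t$ involves the drift only at times in $(s,t]$. There $X<2\delta\le y_*$, so the drift is at least $M:=c_2(2\delta)^{-\gamma}$ by \textbf{(H3)}. Moreover, $K+\Lambda=L^q\delta^{-q}\le\delta^{1-\lambda}M^\lambda$. Hence, with $u:=t-s$,
\[
    X(t)\ge2\delta+Mu-(K+\Lambda)u^\lambda\ge\delta+\left(\delta+Mu-\delta^{1-\lambda}(Mu)^\lambda\right)>\delta,
\]
because a weighted geometric mean of two positive numbers is less than their sum. If $\psi$ is finite, the same lines apply to $\psi-Y$ and $\psi-\widehat Y$, whose drift is $-b$.

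Thus $Y$ does not approach the barriers. It does not explode either, since $b$ grows at most linearly on $\mathcal D_\delta$ by \textbf{(H2)}. So $Y$ is defined on all of $[0,T]$.
\end{proof}

The second lemma is the sign argument described in the Introduction.

\begin{lemma}\label{lemma: sign}
Let $\mathcal G\subset\mathcal D_0$ contain all points $(t,Y(t))$ and $(t_k,y_k)$. Let $\eta>0$ be such that $|b(0,Y(0))|\Delta\le\eta$ and, whenever $|t-s|\le\Delta$, both $|Z(t)-Z(s)|\le\eta$ and
\begin{equation}\label{eq: one-sided}
    \sgn(x-y)\big(b(t,x)-b(s,y)\big)\le c_3\big(|x-y|+\eta\big), \quad (t,x),(s,y)\in\mathcal G.
\end{equation}
Then
\[
    \sup_{t\in[0,T]}|Y(t)-\widehat Y(t)|\le6\Gamma^2\eta.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: the increments.} Put $d_k:=b(t_k,y_k)\Delta$. We show by induction that
\begin{equation}\label{eq: increments}
    |d_k|+2\eta\le3\eta(1-c_3\Delta)^{-k}, \quad k=0,\dots,N.
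\end{equation}
This is clear if $|d_k|\le\eta$, and in particular for $k=0$. If $|d_k|>\eta$, then by \eqref{eq: scheme} the difference $y_k-y_{k-1}$ has the sign of $d_k$ and absolute value at most $|d_k|+\eta$. So \eqref{eq: one-sided} gives
\[
    |d_k|-|d_{k-1}|\le\sgn(d_k)(d_k-d_{k-1})\le c_3\Delta\big(|d_k|+2\eta\big).
\]
That is, $(1-c_3\Delta)(|d_k|+2\eta)\le|d_{k-1}|+2\eta$, which completes the induction.

\smallskip
\textit{Step 2: the error.} Put $a:=3\Gamma\eta$ and join the points $(t_k,y_k)$ by the continuous path
\[
    U(t):=y_{k-1}+b(t_k,y_k)(t-t_{k-1})+Z(t)-Z(t_{k-1}), \quad t\in[t_{k-1},t_k].
\]
By \eqref{eq: increments}, the oscillation of $U$ on $[t_{k-1},t_k]$ is at most $|d_k|+\eta\le a-\eta$. The noise cancels in $R:=Y-U$, so $R(0)=0$ and
\[
    R'(t)=b(t,Y(t))-b(t_k,y_k), \quad t\in(t_{k-1},t_k).
\]
If $|R(t)|>a$ at such a time, then $Y(t)-y_k=R(t)+U(t)-U(t_k)$ has the sign of $R(t)$ and absolute value at most $|R(t)|+a-\eta$. So \eqref{eq: one-sided} gives
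\[
    \frac{d}{dt}|R(t)|\le c_3\big(|R(t)|+a\big).
\]
Thus $e^{-c_3t}(|R(t)|+a)$ is nonincreasing on every maximal interval where $|R|>a$, and $|R|=a$ at the left end of such an interval. It follows that $|R|+a\le2ae^{c_3T}$ on all of $[0,T]$. Since $|U-\widehat Y|\le a$, we obtain
\[
    |Y-\widehat Y|\le|R|+a\le2ae^{c_3T}\le6\Gamma^2\eta. \qedhere
\]
\end{proof}

To obtain the main result, it remains to choose $\eta$.

\begin{theorem}\label{th: main}
Assume \textbf{(Z)} and \textbf{(H1)}--\textbf{(H4)}, and let $r\ge1$.
\begin{itemize}
    \item[1)] Almost surely, for all $N$ satisfying \eqref{eq: mesh},
    \[
        \sup_{t\in[0,T]}|Y(t)-\widehat Y(t)|^r\le\mathcal C_1\Delta^{\lambda r}, \quad\text{where } \mathcal C_1:=C^r(1+\Lambda)^{rm}.
    \]
    \item[2)] If $\mathbb E[\Lambda^{rm}]<\infty$, then $\mathbb E[\mathcal C_1]<\infty$ and, for the same $N$,
    \[
        \mathbb E\left[\sup_{t\in[0,T]}|Y(t)-\widehat Y(t)|^r\right]\le\mathbb E[\mathcal C_1]\,\Delta^{\lambda r}.
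    \]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma: barrier}, we may take $\mathcal G=\mathcal D_\delta$. Let $(t,x),(s,y)\in\mathcal D_\delta$ with $|t-s|\le\Delta$. As \eqref{eq: one-sided} is symmetric in the two points and trivial for $x=y$, assume that $x>y$. Put $z:=\max\{y,\,x-K\Delta^\lambda\}\in[y,x]$. Then $(s,z)\in\mathcal D_\delta$, because $z\ge y>\varphi(s)+\delta$ while both $y$ and $x-K\Delta^\lambda$ are less than $\psi(s)-\delta$. By \textbf{(H2)} and \textbf{(H4)},
\[
    b(t,x)-b(s,y)=\big(b(t,x)-b(s,z)\big)+\big(b(s,z)-b(s,y)\big)\le\frac{c_1(K+1)}{\delta^p}\Delta^\lambda+c_3(x-y).
\]
Hence Lemma \ref{lemma: sign} applies with
\[
    \eta:=\left(T^{1-\lambda}|b(0,Y(0))|+\Lambda+\frac{c_1(K+1)}{c_3\delta^p}\right)\Delta^\lambda,
\]
and $\eta\le C(1+\Lambda)^m\Delta^\lambda$ by \eqref{eq: delta}. This proves 1). The process $\widehat Y$ is measurable, hence so is its limit $Y$, and taking expectations gives 2).
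\end{proof}

The companion estimate for the inverse distances to the barriers follows at once.

\begin{theorem}\label{th: inverse}
Assume \textbf{(Z)} and \textbf{(H1)}--\textbf{(H4)}, let $r\ge1$, and let $\chi\in\{\varphi,\psi\}$ be a finite barrier.
\begin{itemize}
    \item[1)] Almost surely, for all $N$ satisfying \eqref{eq: mesh},
    \[
        \max_{0\le k\le N}\left|\frac1{Y(t_k)-\chi(t_k)}-\frac1{\widehat Y(t_k)-\chi(t_k)}\right|^r\le\mathcal C_2\Delta^{\lambda r}, \quad\text{where } \mathcal C_2:=C^r(1+\Lambda)^{r(m+2/q)}.
    \]
    \item[2)] If $\mathbb E[\Lambda^{r(m+2/q)}]<\infty$, then $\mathbb E[\mathcal C_2]<\infty$, and the expectation of this maximum is at most $\mathbb E[\mathcal C_2]\,\Delta^{\lambda r}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma: barrier}, the two fractions differ by at most $\delta^{-2}|Y(t_k)-\widehat Y(t_k)|$. Now apply \eqref{eq: delta} and Theorem \ref{th: main}.
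\end{proof}

\begin{remark}
Theorem \ref{th: main} contains \cite[Theorems 2.9 and 3.8]{DNMYT}. These assume a moment of $\Lambda$ of order $r(m+p/q)$ in the two-sided case and of order $r(1+2p/q)$ in the one-sided case, where the mesh is also further restricted. Both orders exceed $rm$. Adding $2r/q$ to all the orders shows that Theorem \ref{th: inverse} contains \cite[Theorems 2.10 and 3.9]{DNMYT}.

In fact, \textbf{(H2)} gives $b(0,\varphi(0)+2\varepsilon)=O(\varepsilon^{-p})$ as $\varepsilon\downarrow0$, so \textbf{(H3)} forces $p\ge\gamma>q$. Thus $m=p/q$, and the two orders above equal $2rm$ and $2rm+r$.
\end{remark}

\begin{remark}
Between the grid points, we used only the bound $|U-\widehat Y|\le a$. It also holds if $\widehat Y$ is the piecewise linear interpolation of the $y_k$, so the results cover that approximation too.
\end{remark}

\section{Examples}\label{sec: examples}

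In the standard models, Lemma \ref{lemma: sign} applies on the whole of $\mathcal D_0$, and the error bound no longer involves $p$ or $\gamma$.

\begin{example}\label{ex: homogeneous}(\textit{Generalized CIR and TSB models})
Suppose that $b$, $\varphi$ and $\psi$ do not depend on time. By \textbf{(H4)}, condition \eqref{eq: one-sided} holds on $\mathcal G=\mathcal D_0$ for every $\eta>0$. Therefore
\begin{equation}\label{eq: homogeneous}
    \sup_{t\in[0,T]}|Y(t)-\widehat Y(t)|\le6\Gamma^2\max\left\{|b(Y(0))|\Delta,\ \Lambda\Delta^\lambda\right\},
\end{equation}
and $\mathbb E[\Lambda^r]<\infty$ is enough for the rate $\lambda$ in $L^r(\Omega;L^\infty([0,T]))$. If $b$ is nonincreasing, then every $c_3>0$ is admissible. Bernoulli's inequality gives $\Gamma\le(1-c_3T)^{-1}$ for $c_3T<1$, so on letting $c_3\downarrow0$ the factor $6\Gamma^2$ becomes $6$. This applies to the CIR-type and TSB drifts
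\[
    b(y)=\frac{\kappa_1}{y^\gamma}-\kappa_2y \ \text{ on } (0,\infty),
    \qquad
    b(y)=-\frac{\kappa y}{1-y^2} \ \text{ on } (-1,1),
\]
where $\kappa_1,\kappa_2,\kappa>0$, with $\gamma>\frac1\lambda-1$ in the first case and $\lambda>\frac12$ in the second. For comparison, the TSB drift has $\gamma=1$ and $p=2$, so \cite[Theorem 2.9]{DNMYT} asks for a moment of order $\frac{4r}{2\lambda-1}$.
\end{example}

\begin{example}(\textit{Drift moving with the barriers})
Suppose that $\psi-\varphi$ is constant, possibly infinite, and that $b(t,y)=\beta(y-\varphi(t))$, as in the simulation of \cite[Example 4.3]{DNMYT}. Then $Y-\varphi$ solves a time-homogeneous equation with drift $\beta$ and noise $Z-\varphi+\varphi(0)$, and the values $y_k-\varphi(t_k)$ form its drift-implicit scheme. We apply \eqref{eq: homogeneous} to that equation and note that $\varphi$ varies by at most $K\Delta^\lambda$ over one step. This gives
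\[
    \sup_{t\in[0,T]}|Y(t)-\widehat Y(t)|\le C(1+\Lambda)\Delta^\lambda,
\]
so the moment of order $r$ is again sufficient.
\end{example}

\end{document}
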